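\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,bm,a4wide}
\numberwithin{equation}{subsection}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{Z}_{\geq0}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Sh}{\mathcal{S}}
\newcommand{\SG}{\mathfrak{S}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\bmu}{{\bm\mu}}
\newcommand{\bnu}{{\bm\nu}}
\newcommand{\bal}{{\bm\alpha}}
\newcommand{\bom}{{\bm\omega}}
\newcommand{\tH}{\tilde{H}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Sym}{Sym}
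\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title{Tensor products of unipotent characters of $\GL_n(\F_q)$:\\ an elementary proof of Letellier's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Letellier showed that the multiplicity of the trivial character in a tensor product of unipotent characters of $\GL_n(\F_q)$ is a polynomial in $q$ with non-negative integer coefficients, and determined when it vanishes. His proof rests on a Weyl group action on the cohomology of quiver varieties. We prove both statements with linear algebra and symmetric functions. The main point is that the Cauchy function of the problem is the character of a free commutative algebra generated by explicit determinants.
\end{abstract}

\tableofcontents

\section{The main results}

Let $\U_\mu$ be the unipotent character of $\GL_n(\F_q)$ indexed by the partition $\mu$ of $n$, so that $\U_{(n)}$ is trivial and $\U_{(1^n)}$ is the Steinberg character. Integers $g\geq0$ and $k\geq1$ are fixed throughout. We write $\E$ for the permutation character of the conjugation action on $\mathfrak{gl}_n(\F_q)^g$. Its value at $x$ is $q^{g\dim C(x)}$, where $C(x)$ is the centralizer. A \emph{multi-partition} of $n\geq 1$ is a $k$-tuple $\bmu=(\mu^1,\dots,\mu^k)$ of partitions of $n$. We put $|\bmu|=n$ and $\U_\bmu=\U_{\mu^1}\otimes\cdots\otimes\U_{\mu^k}$.

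Our purpose is to give an elementary proof of the main theorem of \cite{L2} on the multiplicities $\langle\E\otimes\U_\bmu,1\rangle$. It is stated below as Theorem \ref{main}.

\subsection{Generic case}

Twist the $k$ factors of $\U_\bmu$ by linear characters $\theta_i\circ\det$. The resulting tuple is called \emph{generic} when $\theta=\theta_1\cdots\theta_k$ has order $n$. The following statement carries the difficulty of the main theorem.

\begin{theorem}\label{generic}
For each multi-partition $\bmu$ of $n$ there is a polynomial $V_\bmu(t)\in\N[t]$ such that
$$V_\bmu(q)=\langle(\theta\circ\det)\otimes\E\otimes\U_\bmu,1\rangle$$
for every $q$ and every character $\theta$ of $\F_q^\times$ of order $n$.
\end{theorem}

The polynomials $V_\bmu$ are the Schur coefficients of $(t-1)\Log\Omega$, where $\Omega$ is the Cauchy function of \cite{HLV1} (see \S\ref{cauchy}). We construct a commutative algebra $\Sh$ of functions on configurations of points of $\C$, and show that its character is $\Omega$ (Theorem \ref{character}). Moving part of a configuration to infinity shows that $\Sh$ is free, which accounts for $\Log$. Multiplication by the sum of the points is injective on the space of generators, which accounts for $t-1$.

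\subsubsection{Connection with quiver varieties}

In \cite[Theorem 3.3.2]{L2} the coefficients of $V_\bmu$ are obtained as multiplicities in the cohomology of a quiver variety. That argument needs the point counts of \cite{L1}, which use Fourier transforms on $\mathfrak{gl}_n(\F_q)$. It also needs the purity of the $\ell$-adic cohomology and a Weyl group action compatible with twisted forms, as in the proof of Kac's conjecture \cite{HLV3}. The later positivity results of \cite{LV,Sc} also rest on the cohomology of quiver varieties.

None of this is used here, and neither is Green's character table. Apart from standard facts on symmetric functions and Schur--Weyl duality, we quote only the classical counting formulas (\ref{birkhoff}), (\ref{flags}), (\ref{central}) and Steinberg's description of the $\U_\mu$ in \S\ref{unip}.

\subsubsection{Connection with shuffle algebras}

Several of our tools are adapted from other settings. The filtration by diagonals and the divisibility argument in Theorem \ref{character} come from Feigin and Stoyanovsky \cite{FS}. Building its graded pieces from one factor per column goes back to Georgiev's use of level one modules \cite{Ge}. The closest recent work is that of Jindal--Negu\c{t} \cite{JN} and Muthiah--Weekes \cite{MW}. They study quantized shuffle algebras with one-column generators, whose Hilbert series are given by Hua's formula. In \cite{JN} the coefficients of Kac polynomials are then expressed through spaces of polynomials, by means of cohomological Donaldson--Thomas theory. Our algebra is an undeformed relative of theirs, with an action of $k$ general linear groups which yields Schur positivity.

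The argument of \S\ref{gencase} is modelled on Efimov's freeness theorem \cite{Ef} and its proof by Dotsenko and Mozgovoy \cite{DM}. We replace their vertex algebras by the classical Hopf--Leray argument. Proposition \ref{basis} is a form of results of Garsia--Procesi \cite{GP} and Bergeron--Garsia \cite{BG} on derivatives of Garnir polynomials, and we prove it directly.

\subsection{Unipotent case}

Let $H_\mu$ be the irreducible $\SG_{|\mu|}$-module indexed by $\mu$, and let $H_\bmu=H_{\mu^1}\boxtimes\cdots\boxtimes H_{\mu^k}$. A \emph{type} of size $n$ is a multiset $\bom=\bal_1^{n_1}\cdots\bal_s^{n_s}$ of multi-partitions, with the $\bal_i$ distinct and $\sum_in_i|\bal_i|=n$. For $|\bmu|=n$ put
$$\C_\bom^\bmu=\Hom_{\SG_n^k}\left({\rm Ind}\left(H_{\bal_1}^{\boxtimes n_1}\boxtimes\cdots\boxtimes H_{\bal_s}^{\boxtimes n_s}\right),H_\bmu\right),$$
where the induction is from the Young subgroup $\prod_i(\SG_{|\bal_i|}^k)^{n_i}$. The group $W_\bom=\SG_{n_1}\times\cdots\times\SG_{n_s}$ acts on this space by permuting equal factors. Let $\mathcal{R}_{\bom,\bmu}$ be the set of tuples $(\tau^1,\dots,\tau^s)$ for which $H_{\tau^1}\boxtimes\cdots\boxtimes H_{\tau^s}$ occurs in $\C_\bom^\bmu$.

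\begin{theorem}[{\cite[Theorem 1.2.2]{L2}}]\label{main}
Let $\bmu$ be a multi-partition of $n$.

\noindent (i) There is a polynomial $U_\bmu(t)\in\N[t]$ with $U_\bmu(q)=\langle\E\otimes\U_\bmu,1\rangle$ for every $q$.

\noindent (ii) We have $U_\bmu\neq0$ if and only if some type $\bom=\bal_1^{n_1}\cdots\bal_s^{n_s}$ of size $n$ and some $(\tau^1,\dots,\tau^s)\in\mathcal{R}_{\bom,\bmu}$ satisfy $\ell(\tau^i)\leq V_{\bal_i}(1)$ for all $i$.
\end{theorem}

The passage from Theorem \ref{generic} to Theorem \ref{main} follows Letellier's plan. We give it in full, in a shortened form, in \S\ref{unip} and \S\ref{unicase}.

\section{Preliminaries}

\subsection{Log and Exp}

We use formal series of symmetric functions in $k$ alphabets $\x_1,\dots,\x_k$ over $\Q(t)$, and expand rational functions in powers of $t^{-1}$. A term has \emph{size} $n$ if it has degree $n$ in each alphabet. An example is $s_\bmu=\prod_is_{\mu^i}(\x_i)$ with $|\bmu|=n$. Let $\psi_m$ raise $t$ and all the variables to the power $m$. Put $\Exp f=\exp\sum_{m\geq1}\psi_m(f)/m$, and let $\Log$ be the inverse of $\Exp$.

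We restrict each alphabet to $d$ variables whenever representations appear. Here $d$ is arbitrary, and nothing is lost in sizes $n\leq d$. Put $K=\GL_d(\C)^k$. Let $A=\bigoplus_eA_e$ be a graded representation of $K$, or of its diagonal torus, with finite-dimensional pieces and $e$ bounded below. We set
$$\ch A=\sum_et^{-e}\,{\rm Tr}(\x_1,\dots,\x_k\mid A_e).$$
If $A$ is a sum of such representations, one of each size $n\geq1$, then $\ch\Sym A=\Exp\ch A$.

\subsection{Partitions, arrays}

The conjugate of a partition $\lambda$ is $\lambda'$, and its length is $\ell(\lambda)$. Let $N$ be a module of type $\lambda$ over a discrete valuation ring with residue field $\F_q$. We use the following classical facts \cite{Bu,Ki,Mac}. The number of submodules of $N$ of type $\eta$ is given by Birkhoff's formula
\begin{equation}\label{birkhoff}
\prod_{r\geq1}q^{\eta'_{r+1}(\lambda'_r-\eta'_r)}\binom{\lambda'_r-\eta'_{r+1}}{\lambda'_r-\eta'_r}_{\!q}.
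\end{equation}
The modified Hall--Littlewood function counts flags of submodules:
\begin{equation}\label{flags}
\tH_\lambda(x_1,\dots,x_d;q)=\sum_{0=N_0\subset\cdots\subset N_d=N}\ \prod_{w=1}^dx_w^{{\rm length}(N_w/N_{w-1})}.
\end{equation}
It satisfies $\tH_\lambda(\x;1)=h_\lambda(\x)$.

An \emph{array} of shape $\lambda$ consists of a chain of partitions $0=\nu^0\subset\cdots\subset\nu^d=\lambda'$ and, for all $1\leq w\leq d$ and $r\geq1$, a multiset $\kappa^w_r$ of $\nu^w_r-\nu^{w-1}_r$ integers in the interval $[\nu^{w-1}_{r+1},\nu^{w-1}_r]$. Its \emph{monomial} is $\prod_{w,r}\prod_{j\in\kappa^w_r}c_{w,j}$, where the $c_{w,j}$ are indeterminates.

\begin{lemma}\label{arrays}
Distinct arrays of shape $\lambda$ have distinct monomials. The sum of these monomials becomes $\tH_\lambda(x_1,\dots,x_d;t)$ under $c_{w,j}\mapsto t^jx_w$. In particular there are $h_\lambda(1^d)$ arrays.
\end{lemma}

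\begin{proof}
Multisets of $m$ integers in $[a,b]$, counted by their sum, have generating function $t^{am}\binom{m+b-a}{m}_t$. So the second assertion follows from (\ref{birkhoff}) and (\ref{flags}).

We recover an array from its monomial by descending induction on $w$ and, for each $w$, on $r$. At a given stage we know $\nu^w$ and the elements $j_1\leq j_2\leq\cdots$ of $\kappa_1^w\cup\cdots\cup\kappa^w_r$. Put $m=|\kappa^w_r|$. The elements of $\kappa^w_r$ are at most $\nu_r^{w-1}=\nu^w_r-m$, and the others are at least $\nu^w_r-m$. Hence $\kappa^w_r$ consists of the $j_p$ with $j_p+p\leq\nu^w_r$. This also determines $\nu_r^{w-1}$.
\end{proof}

\subsection{A technical result}

Consider points $y_1,\dots,y_h$ of $\C$, each carrying a \emph{label} $v_b\in(\C^d)^k$ with coordinates $v_b(i,w)$. Put $\Delta=\prod_{a<b}(y_b-y_a)$. A \emph{bracket} in these points is a function
$$B=\prod_{i=1}^k\frac{\det\left(y_b^{m_{i,a}}\,v_b(i,w_{i,a})\right)_{1\leq a,b\leq h}}{\Delta},\qquad m_{i,a}\geq0,\quad1\leq w_{i,a}\leq d.$$
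It is symmetric in the pairs $(y_b,v_b)$. It becomes a polynomial in $y$ when $v_b=\gamma(y_b)$ for a polynomial map $\gamma:\C\to(\C^d)^k$. The \emph{degree} of a function always means its degree of homogeneity in $y$, the labels being fixed. We let $K$ act on functions through the labels, so that $v_b(i,w)$ has weight the $w$-th variable of $\x_i$.

Let $\lambda$ have $\ell$ parts and put $R=\C[y_1,\dots,y_\ell]$. Let $P_\lambda$ be the space of polynomials in $v_1,\dots,v_\ell$ over $\C(y)$ which are homogeneous of order $\lambda_a$ in each of the $k$ components of $v_a$, for every $a$. Its dimension is $h_\lambda(1^d)^k$. Define
$$M_\lambda=\{F\in P_\lambda\mid F(y;\gamma(y_1),\dots,\gamma(y_\ell))\in R\text{ for every polynomial map }\gamma\}.$$
Any product of brackets which uses the $a$-th point exactly $\lambda_a$ times, for every $a$, lies in $M_\lambda$. A \emph{column product} is such a product $B_1\cdots B_{\lambda_1}$ in which $B_r$ is a bracket in the first $\lambda'_r$ points.

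\begin{proposition}\label{basis}
The $R$-module $M_\lambda$ has a basis of column products whose $\C$-span has character $\prod_i\tH_\lambda(\x_i;t)$.
\end{proposition}

\begin{proof}
For $F\in M_\lambda$ substitute $v_a(i,w)=\sum_{0\leq j<\ell}c^i_{w,j}y_a^j$. The result $\tilde F$ takes values in $R$ for all complex values of the $c$'s, so $\tilde F\in R[c]$. Let $\bar F\in\C[c]$ be its value at $y=0$. For polynomials $\phi_a$, the value of $\det(\phi_a(y_b))/\Delta$ at $y=0$ is the determinant of the coefficients of $z^{b-1}$ in $\phi_a(z)$. Dropping the index $i$, each factor of a bracket therefore specializes to
\begin{equation}\label{wronskian}
\det\left(c_{w_a,\,b-1-m_a}\right)_{a,b},\qquad\text{with }c_{w,j}=0\text{ for }j<0.
\end{equation}

Suppose first that $k=1$, and take an array of shape $\lambda$. For each $r$, list the pairs $(w,j)$ with $j\in\kappa^w_r$ as $(w_a,j_a)_{1\leq a\leq\lambda'_r}$, by increasing $w$ and then by decreasing $j$. Let $B_r$ be the bracket with these $w_a$ and with $m_a=a-1-j_a$. Since $j_a\leq\nu_r^{w_a-1}\leq a-1$, we have $0\leq m_a<\ell$. It follows that $\ell w_a+m_a$ increases strictly with $a$. The degree of $B_r$ is $-\sum_aj_a$.

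Give $c_{w,j}$ the \emph{height} $2\ell wj-j^2$, extended additively to monomials. If the term of (\ref{wronskian}) indexed by a permutation $\pi$ is non-zero, its height is $2\sum_a\pi(a)(\ell w_a+m_a)$ plus a constant. By the rearrangement inequality, the diagonal term $\prod_ac_{w_a,j_a}$ is the unique highest term. So for $F=\prod_rB_r$, the unique highest term of $\bar F$ is the monomial of the array. By Lemma \ref{arrays} these $\bar F$ are linearly independent, and the $F$ span a space of character $\tH_\lambda$.

For general $k$, take one array for each $i$ and multiply. We obtain $N=\dim P_\lambda$ column products $F_1,\dots,F_N$ with the required character and with $\bar F_1,\dots,\bar F_N$ independent. Choose $N$ monomials in the $c$'s such that the matrix $C$ of their coefficients in $\tilde F_1,\dots,\tilde F_N$ is invertible at $y=0$. The coefficient of $\prod c^i_{w,j}$ in $\tilde F_p$ is homogeneous of degree $\deg F_p+\sum j$. Hence $\det C$ is a homogeneous polynomial, and so a non-zero constant. Thus the $F_p$ form a basis of $P_\lambda$ over $\C(y)$. If $\sum r_pF_p\in M_\lambda$, then the row vector $(r_p)C$ has entries in $R$, and therefore so does $(r_p)$.
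\end{proof}

\subsection{Cauchy function}\label{cauchy}

Put $\langle\lambda,\lambda\rangle=\sum_r(\lambda'_r)^2$ and $b_\lambda(t)=\prod_j(1-t)(1-t^2)\cdots(1-t^{m_j})$, where $m_j$ is the number of parts of $\lambda$ equal to $j$. A module of type $\lambda$ has an endomorphism ring of order $q^{\langle\lambda,\lambda\rangle}$, and its automorphism group has order
\begin{equation}\label{central}
q^{\langle\lambda,\lambda\rangle}b_\lambda(q^{-1})
\end{equation}
by \cite[II.1]{Mac}. The Cauchy function is
$$\Omega=\sum_\lambda\frac{t^{(g-1)\langle\lambda,\lambda\rangle}}{b_\lambda(t^{-1})}\prod_{i=1}^k\tH_\lambda(\x_i;t).$$
As in \cite{L2}, define $\V$ and the rational functions $V_\bmu$, $U_\bmu$ by
$$\V=(t-1)\Log\Omega=\sum_\bmu V_\bmu(t)s_\bmu,\qquad\Exp\V=1+\sum_\bmu U_\bmu(t)s_\bmu.$$
Their poles lie at $0$ or at roots of unity. We denote by $\Omega_n$ and $\V_n$ the parts of size $n$.

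\section{Tensor products of unipotent characters}

\subsection{Irreducible characters of unipotent type}\label{unip}

By Steinberg \cite{St}, the permutation character of $\GL_n(\F_q)$ on flags with dimension jumps $\nu$ is $\sum_\mu K_{\mu\nu}\U_\mu$, where the $K_{\mu\nu}$ are the Kostka numbers. Equivalently, $\sum_\mu\U_\mu(x)s_\mu$ is the generating function of $x$-stable flags. One computation now gives both the generic and the unipotent multiplicities.

\begin{proposition}\label{series}
For every character $\theta$ of $\F_q^\times$,
$$1+\sum_\bmu\langle(\theta\circ\det)\otimes\E\otimes\U_\bmu,1\rangle\,s_\bmu=\Exp\Big(\sum_{n\geq1,\ \theta^n=1}\V_n\Big)\Big|_{t=q}.$$
\end{proposition}

\begin{proof}
The conjugacy class of $x$ is given by a partition $\lambda(O)$ for each Frobenius orbit $O\subset\overline{\F}{}_q^\times$. The $O$-primary component of $\F_q^n$ is a module of type $\lambda(O)$ over a discrete valuation ring with residue field $\F_{q^{|O|}}$. Stable flags and centralizers decompose along these components, and $\det x=\prod_ON_O^{|\lambda(O)|}$ with $N_O=\prod_{\zeta\in O}\zeta$. By (\ref{flags}) and (\ref{central}), the left side is the value at $t=q$ of
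$$\prod_O\ \sum_{n\geq0}\theta(N_O)^n\,\psi_{|O|}(\Omega_n).$$
As $\Omega=\Exp(\V/(t-1))$, its logarithm is
$$\sum_O\sum_{j,n\geq1}\frac{\theta(N_O)^{jn}}{j}\,\frac{\psi_{j|O|}(\V_n)}{q^{j|O|}-1}=\sum_{m,n\geq1}\frac{\psi_m(\V_n)}{m}\cdot\frac1{q^m-1}\sum_{\zeta\in\F_{q^m}^\times}\theta\big(N_{\F_{q^m}/\F_q}\zeta\big)^n,$$
where we have put $m=j|O|$. The norm is surjective, so the last average is $1$ if $\theta^n=1$ and $0$ otherwise.
\end{proof}

\subsection{An algebra of configurations}

A \emph{configuration} $X$ is a finite set of points of $\C$, each with a positive multiplicity and a label in $(\C^d)^k$. The multiplicities form a partition, called the \emph{shape} of $X$, and their sum is the \emph{size} of $X$. We call $X$ \emph{simple} if all multiplicities are $1$. A decomposition $X=X'+X''$ splits each multiplicity into two non-negative parts, keeps the labels, and discards points of multiplicity $0$. Complex functions on configurations form a commutative algebra under
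$$(f*f')(X)=\sum_{X=X'+X''}f(X')f'(X'').$$

For $h\geq1$, let $\G_h$ be spanned by the functions equal to
$$\Delta^{2-2g}\,p(y_1,\dots,y_h)\,B$$
on simple configurations of size $h$, and to zero on all other configurations. Here $p$ is a symmetric polynomial and $B$ is a bracket. Let $\Sh=\bigoplus_{n\geq0}\Sh_n$ be the unital subalgebra generated by the $\G_h$, decomposed by size. Each $\Sh_n$ is graded by degree. It is stable under $K$ because determinants are multilinear in their rows.

\begin{theorem}\label{character}
We have $t^{(g-1)n}\ch\Sh_n=\Omega_n$.
\end{theorem}

\begin{proof}
Let $f\in\Sh_n$ and let $\lambda$ be a partition of $n$ with $\ell$ parts. Write $f_\lambda$ for the value of $f$ on points $y_1,\dots,y_\ell$ of multiplicities $\lambda_1,\dots,\lambda_\ell$. If $f=f^1*\cdots*f^s$ with $f^r\in\G_{h_r}$, then
\begin{equation}\label{product}
f_\lambda=\sum_{J_1,\dots,J_s}\ \prod_rf^r\big((y_a,v_a)_{a\in J_r}\big).
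\end{equation}
The sum is over subsets $J_r\subset\{1,\dots,\ell\}$ with $|J_r|=h_r$ such that each $a$ lies in exactly $\lambda_a$ of them. In particular $f_\lambda\in P_\lambda$. It is invariant under the group $A_\lambda$ of permutations of labelled points of equal multiplicity. Put
$$D_\lambda=\prod_r\Delta(y_1,\dots,y_{\lambda'_r})=\prod_{a<b}(y_b-y_a)^{\lambda_b}.$$
Order partitions lexicographically, and filter $\Sh_n$ by the subspaces $\Sh^\lambda=\{f\mid f_\nu=0\text{ for all }\nu>\lambda\}$. The successive quotients are the spaces $\{f_\lambda\mid f\in\Sh^\lambda\}$. We claim that
\begin{equation}\label{claim}
\{f_\lambda\mid f\in\Sh^\lambda\}=D_\lambda^{2-2g}M_\lambda^{A_\lambda}.
\end{equation}
Column products are $A_\lambda$-invariant, so the basis of Proposition \ref{basis} is also a basis of $M_\lambda^{A_\lambda}$ over $R^{A_\lambda}$. Moreover $\ch R^{A_\lambda}=1/b_\lambda(t^{-1})$ and $2\deg D_\lambda=\langle\lambda,\lambda\rangle-n$. Thus the theorem follows from (\ref{claim}).

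\smallskip
\emph{The inclusion $\supset$.} Take $f=f^1*\cdots*f^{\lambda_1}$ with $f^r=\Delta^{2-2g}p_rB_r\in\G_{\lambda'_r}$. If the sum (\ref{product}) for $f_\nu$ has a term, then for every $j$,
$$\nu_1+\cdots+\nu_j=\sum_r|J_r\cap\{1,\dots,j\}|\leq\sum_r\min(j,\lambda'_r)=\lambda_1+\cdots+\lambda_j.$$
Hence $f\in\Sh^\lambda$. For $\nu=\lambda$ equality holds for every $j$, which forces $J_r=\{1,\dots,\lambda'_r\}$. So
$$f_\lambda=D_\lambda^{2-2g}\prod_rp_r(y_1,\dots,y_{\lambda'_r})\prod_rB_r.$$
The products $\prod_rp_r$ span $R^{A_\lambda}$. Indeed, their span is a ring, and the power sums of each block of points of equal multiplicity are differences of power sums of the sets $\{y_1,\dots,y_{\lambda'_r}\}$. Since $\prod_rB_r$ is an arbitrary column product, the inclusion follows.

\smallskip
\emph{The inclusion $\subset$ for $g\geq1$.} In (\ref{product}), two indices $a<b$ lie together in at most $\lambda_b$ of the $J_r$. So each term, multiplied by $D_\lambda^{2g-2}$, is a combination of products of brackets with coefficients in $R$. It therefore lies in $M_\lambda$.

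\smallskip
\emph{The inclusion $\subset$ for $g=0$.} Fix a polynomial map $\gamma$ and label every point $y$ by $\gamma(y)$. We must show that $f_\lambda$ becomes a polynomial divisible by $D_\lambda^2$.

Each element of $\G_h$ is now a symmetric polynomial which vanishes when two points coincide. To $f=f^1*\cdots*f^s$ attach the symmetric polynomial $\hat f(z_1,\dots,z_n)=\sum\prod_rf^r\big((z_j)_{j\in Z_r}\big)$, summed over the decompositions $\{1,\dots,n\}=Z_1\sqcup\cdots\sqcup Z_s$ with $|Z_r|=h_r$. Comparison with (\ref{product}) gives, for every partition $\nu$ of $n$,
$$\hat f(\underbrace{y_1,\dots,y_1}_{\nu_1},\underbrace{y_2,\dots,y_2}_{\nu_2},\dots)=\nu_1!\,\nu_2!\cdots f_\nu.$$
By linearity, every $f\in\Sh_n$ admits a symmetric polynomial $\hat f$ with this property.

Let $f\in\Sh^\lambda$ and fix $a<\ell$. Substitute in $\hat f$ the variables $y_1,\dots,y_a$, repeated $\lambda_1,\dots,\lambda_a$ times, and leave the other variables $z_j$ free. Call the result $\phi$. Setting one $z_j$ equal to $y_a$ produces a shape greater than $\lambda$, so $\phi|_{z_j=y_a}=0$. Differentiate this identity with respect to $y_a$. By the symmetry of $\hat f$ we obtain $(\lambda_a+1)(\partial\phi/\partial z_j)|_{z_j=y_a}=0$. Hence $\prod_j(z_j-y_a)^2$ divides $\phi$. Specializing the $z_j$ shows that $\prod_{b>a}(y_b-y_a)^{2\lambda_b}$ divides $f_\lambda$. These products are pairwise coprime as $a$ varies, so $D_\lambda^2$ divides $f_\lambda$.
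\end{proof}

\subsection{The generic case}\label{gencase}

Let $\epsilon:\Sh\to\C$ be evaluation at the empty configuration. Put $I=\ker\epsilon$ and $Q=I/I^2=\bigoplus_{n\geq1}Q_n$. For $u\in\C$, let $X_u$ be obtained by translating the points of $X$ by $u$, with the same labels and multiplicities. The operator $(\tau_uf)(X)=f(X_u)$ respects products. It sends $\G_h$ into $\G_h[u]$, again by multilinearity, and hence sends $\Sh$ into $\Sh[u]$.

\begin{proposition}\label{free}
The algebra $\Sh$ is free commutative. Consequently $\ch\Sh=\Exp\ch Q$.
\end{proposition}

\begin{proof}
Let $f\in\Sh$ and let $X,X'$ be configurations. For large $|u|$, the configurations $X$ and $X'_u$ are disjoint, and $f(X\sqcup X'_u)$ is a rational function of $u$. Let $(\delta f)(X,X')$ be its Laurent expansion at $u=\infty$. A decomposition of $X\sqcup X'_u$ is a pair of decompositions of $X$ and $X'$, so $\delta$ is multiplicative.

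We check that $\delta$ takes values in $(\Sh\otimes\Sh)((u^{-1}))$. It suffices to take $f=\Delta^{2-2g}pB$ and $X,X'$ simple. We have
$$\Delta(X\sqcup X'_u)=\Delta(X)\Delta(X')\prod_{a,b}(y'_b+u-y_a).$$
Every integer power of the last product expands with coefficients that are polynomials symmetric in $y$ and in $y'$, and so does $p$. By Laplace's formula, each determinant in $B$ is a signed sum of products of a determinant of the same kind for $X$ and one for $X'_u$. So the coefficients of $\delta f$ lie in $\bigoplus_{h,h'}\G_h\otimes\G_{h'}$, with $\G_0=\C$. By definition,
$$(1\otimes\epsilon)\delta f=f,\qquad(\epsilon\otimes1)\delta f=\tau_uf.$$

Let $\xi$ be a linear form on $\Sh$ vanishing on $\C\oplus I^2$, so that $\xi(f*f')=\xi(f)\epsilon(f')+\epsilon(f)\xi(f')$. Define $\partial_\xi f$ as the coefficient of $u^0$ in $(1\otimes\xi)\delta f$. The first identity above shows that $\partial_\xi$ is a derivation of $\Sh$. The second shows that $\epsilon(\partial_\xi f)=\xi(f)$.

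Lift a basis of $Q$, made of homogeneous weight vectors, to elements $f_j\in I$ of the same sizes, degrees and weights. They generate $\Sh$, by induction on the size. The dual forms give derivations $\partial_j$ with $\epsilon(\partial_if_j)=\delta_{ij}$. Suppose that the $f_j$ satisfy a non-trivial polynomial relation, and let $\prod f_j^{\beta_j}$ be a monomial in it with the fewest factors. Apply the $\partial_j^{\beta_j}$ in any order, and then $\epsilon$. By Leibniz's rule this monomial gives $\prod\beta_j!$ and every other monomial of the relation gives $0$. This is a contradiction.
\end{proof}

Define $(\sigma f)(X)=(\sum_a\lambda_ay_a)f(X)$, where $X$ has points $y_a$ of multiplicities $\lambda_a$. This is a derivation which preserves each $\G_h$. It therefore acts on $\Sh$ and on $Q$. It commutes with $K$ and raises the degree by $1$.

\begin{lemma}\label{injective}
The operator $\sigma$ is injective on $Q_n$ for every $n\geq1$.
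\end{lemma}

\begin{proof}
The derivation $\partial=\frac{d}{du}\tau_u|_{u=0}$ also acts on $Q_n$. It lowers the degree, so it is locally nilpotent. From $\tau_u\sigma=(\sigma+nu)\tau_u$ we get $[\partial,\sigma]=n$. Given $f\neq0$ in $Q_n$, choose $r$ with $\partial^rf\neq0=\partial^{r+1}f$. Then $\partial^{r+1}\sigma f=(r+1)n\,\partial^rf\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{generic}]
Multiplying the terms of size $n$ by $t^{(g-1)n}$, for all $n$, commutes with $\Exp$. So Theorem \ref{character}, Proposition \ref{free} and Lemma \ref{injective} give
\begin{equation}\label{formula}
\V_n=(t-1)\,t^{(g-1)n}\ch Q_n=t^{(g-1)n+1}\ch(Q_n/\sigma Q_n).
\end{equation}
Take $d\geq n$. Since $Q_n/\sigma Q_n$ is a graded representation of $K$, the expansion of $V_\bmu(t)$ in $t^{-1}$ has non-negative integer coefficients.

If $\theta$ has order $n$, the part of size $n$ of Proposition \ref{series} says that $V_\bmu(q)$ is the multiplicity in the statement. Thus the rational function $V_\bmu$ takes integer values at the infinitely many prime powers $q\equiv1\pmod n$. It is therefore a polynomial.
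\end{proof}

\begin{remark}
Although Theorem \ref{main} does not need it, the description of the non-zero $V_\bmu$ by roots follows as in \cite{L2}. By \cite{HLV2}, the sum $A_\bmu=\sum_{\bnu\unrhd\bmu}\big(\prod_iK_{\nu^i\mu^i}\big)V_\bnu$ is the Kac polynomial of the comet-shaped quiver and dimension vector $\mathbf{v}_\bmu$ attached to $\bmu$. By \cite{Kac}, it is non-zero exactly when $\mathbf{v}_\bmu$ is a root, and it is then monic of degree $d_\bmu/2$, where $d_\bmu=(2g-2+k)n^2-\sum_{i,j}(\mu^i_j)^2+2$. Theorem \ref{generic} gives $0\leq V_\bnu\leq A_\bnu$ coefficientwise, and $d_\bnu<d_\bmu$ for $\bnu\rhd\bmu$. So $V_\bmu$ is zero if $\mathbf{v}_\bmu$ is not a root, and is monic of degree $d_\bmu/2$ otherwise.
\end{remark}

\subsection{The unipotent case}\label{unicase}

\begin{proof}[Proof of Theorem \ref{main}]
Proposition \ref{series} with $\theta=1$ gives $U_\bmu(q)=\langle\E\otimes\U_\bmu,1\rangle$. Take $d\geq n$, and let $L_\bal$ be the irreducible representation of $K$ with character $s_\bal$. By Theorem \ref{generic} there are graded vector spaces $E_\bal$ with $\ch E_\bal=V_\bal(t)$, and so of dimension $V_\bal(1)$. Then $\Exp\V$ is the character of $\Sym\big(\bigoplus_\bal E_\bal\otimes L_\bal\big)$. The part of size $n$ of this symmetric algebra is
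$$\bigoplus_{\bom=\bal_1^{n_1}\cdots\bal_s^{n_s}}\Big(\bigotimes_iE_{\bal_i}^{\otimes n_i}\otimes\bigotimes_iL_{\bal_i}^{\otimes n_i}\Big)^{W_\bom}.$$

Schur--Weyl duality takes induction products to tensor products, compatibly with permutations of the factors. It therefore identifies the $W_\bom$-modules $\C_\bom^\bmu$ and $\Hom_K(\bigotimes_iL_{\bal_i}^{\otimes n_i},L_\bmu)$. In particular our $\C_\bom^\bmu$ has the character given in \cite[Proposition 2.3.3]{L2}. Also $E^{\otimes m}=\bigoplus_{|\tau|=m}S_\tau(E)\otimes H_\tau$, where $S_\tau$ is the Schur functor. Representations of $W_\bom$ are self-dual, so taking the multiplicity of $L_\bmu$ yields
$$U_\bmu(t)=\sum_\bom\ \sum_{(\tau^1,\dots,\tau^s)\in\mathcal{R}_{\bom,\bmu}}\big\langle H_{\tau^1}\boxtimes\cdots\boxtimes H_{\tau^s},\C_\bom^\bmu\big\rangle_{W_\bom}\prod_{i=1}^s\ch S_{\tau^i}(E_{\bal_i}).$$
Every term lies in $\N[t]$, which proves (i). No cancellation can occur, and $S_\tau(E)\neq0$ exactly when $\ell(\tau)\leq\dim E$. This proves (ii).
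\end{proof}

\subsection{Example}

Take $g=0$, $k=3$ and $n=2$. An element of $\Sh_2$ is determined by its values on simple configurations, and $\Sh_1*\Sh_1$ consists of all the symmetric functions that are polynomial in $y$ and linear in each component of each label. In $\G_2$, the part which is alternating in $j$ of the three components of the labels is $\Delta^{2-j}$ times a polynomial. Only $j=3$ produces a pole, so
$$Q_2\cong\Delta^{-1}\C[y_1+y_2]\otimes(\Lambda^2\C^d)^{\boxtimes3}.$$
Formula (\ref{formula}) gives $\V_2=s_{(1^2)}(\x_1)s_{(1^2)}(\x_2)s_{(1^2)}(\x_3)$. The other contribution to $\Exp\V$ in size $2$ is $\Sym^2\big((\C^d)^{\boxtimes3}\big)$, which does not contain $(\Lambda^2\C^d)^{\boxtimes3}$. We recover $\langle{\rm St}\otimes{\rm St}\otimes{\rm St},1\rangle=1$ for the Steinberg character of $\GL_2(\F_q)$.

\end{document}
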